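\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\DAN}{\mathrm{DAN}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\mb}[1]{\mathbf{#1}}

\title{A short proof of the $F$ approximation criterion\\ for Hotelling's $T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a $p\times n$ data matrix have independent entries with a fixed nondegenerate symmetric law, and let $\limsup p/n<1$. Li, Pan and Zhou proved that three conditions are equivalent: the law is in the domain of attraction of the normal law; the diagonal of the null-space projection concentrates; and Hotelling's $T^2$ statistic is asymptotically $F$-distributed. We give a short proof of this theorem that treats all dimensions at once. The main step bounds the fluctuation of the diagonal, from above and from below, by the fourth moment of one normalized row. Both bounds come from deleting a single row. The upper one is an application of the Efron--Stein inequality, and the lower one of Bessel's inequality. The matrix is never truncated, and no resolvent or eigenvalue estimate is used. We also obtain finite-sample error bounds and a short proof of the extension to all $1\le p<n$ under finite variance.
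\end{abstract}

\section{Introduction}\label{sec:intro}

The statistic of \citet{Hotelling1931} is the standard test statistic for a multivariate mean. Given observations $\mb x_1,\ldots,\mb x_n\in\mathbb R^p$ with $1\le p<n$, it is
\[
 T_n^2=n\bar{\mb x}^\top\mb S^{-1}\bar{\mb x},\qquad
 \bar{\mb x}=\frac1n\sum_{j=1}^n\mb x_j,\qquad
 \mb S=\frac1n\sum_{j=1}^n(\mb x_j-\bar{\mb x})(\mb x_j-\bar{\mb x})^\top .
\]
If the sample is centered Gaussian, then $(n-p)T_n^2/(np)$ has the law $F_{p,n-p}$. For other samples, the cost of using this law is
\begin{equation}\label{eq:error}
 \varepsilon_{n,p}=\sup_{t\in\mathbb R}\left|\Prob\Big(\frac{n-p}{np}T_n^2\le t\Big)-\Prob(F_{p,n-p}\le t)\right| .
\end{equation}

In dimension one, this error vanishes in the limit exactly for centered laws in the domain of attraction of the normal law (DAN); see \citet{GriffinMason1991} for symmetric laws and \citet{GGM1997} in general. For fixed $p$, necessity of the corresponding multivariate condition was proved by \citet{GineGotze2004} under symmetry and recently by \citet{WangZhou2026} without it. For $p$ proportional to $n$, \citet{PanZhou2011} obtained a central limit theorem under four moments.

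\citet{LPZ2026} settled the case of independent, identically distributed (i.i.d.) symmetric entries with $\limsup p/n<1$. They showed that $\varepsilon_{n,p}\to0$ if and only if the entry law is in DAN, and that this happens if and only if the diagonal of the projection onto the null space of the data matrix concentrates. Their proof, the only one we know, separates several regimes. To obtain concentration, it truncates the entries, uses a spectral decomposition when $p/n\to0$, solves a self-consistent equation for a regularized resolvent when $p/n\to\gamma>0$, and then removes the regularization and the truncation. To reach the $F$ law, it uses one normal approximation when $p\to\infty$ and a different, multivariate one when $p$ is fixed.

This paper gives a simpler proof of the same theorem. We regard a diagonal entry of the projection as a symmetric function of $p$ independent rows. The variance of such a function lies between two classical bounds, each of which involves only the effect of one row. Here both bounds reduce in a few lines to the fourth moment of a row scaled to unit length, and this moment tends to zero exactly for laws in DAN. For the passage to the $F$ law we keep the random-sign and Lindeberg approach of \citet{LPZ2026}, but choose a reference variable for which one estimate covers every $p$. The same authors also prove a sufficient condition for nonsymmetric laws. That is a separate theorem, and we do not treat it.

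Section~\ref{sec:main} states the results, describes the argument and records the origin of its ingredients. Section~\ref{sec:proofs} proves the results, using auxiliary statements whose proofs are in Appendix~\ref{app:proofs}.

\textbf{Notation.} The letter $C$ denotes an absolute constant that may vary between occurrences. We write $\mb 1$ for the vector of ones, $\mb e_j$ for a coordinate vector and $\|\cdot\|$ for the Euclidean norm. The Kolmogorov distance is $d_K(U,V)=\sup_t|\Prob(U\le t)-\Prob(V\le t)|$. The vectors $\bs$ and $\mb g$ in $\mathbb R^n$ have independent Rademacher and standard normal coordinates, respectively, and are independent of everything else.

\section{Main results}\label{sec:main}

\subsection{Basic definitions}

Let $\mb X=(\mb x_1,\ldots,\mb x_n)$ be a $p\times n$ matrix whose entries are independent copies of a nondegenerate symmetric variable $\xi$. Its rows are $\mb z_1^\top,\ldots,\mb z_p^\top$. Let $\mb P$ be the orthogonal projection onto $\ker\mb X$, and put
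\[
 m=n-p,\qquad v=mp/n,\qquad R=\mb 1^\top\mb P\mb 1 .
\]
Note that $v\ge1/2$. The matrix $\mb S$ is invertible exactly on the event $\mathcal G$ that $\mb 1,\mb z_1,\ldots,\mb z_p$ are linearly independent. We set $T_n^2=0$ on $\mathcal G^c$ and write $\eta_n=\Prob(\mathcal G^c)$. When $\mb X$ has rank $p$, define
\begin{equation}\label{eq:delta}
 \delta_{n,p}=\frac1v\sum_{j=1}^n\Big(P_{jj}-\frac mn\Big)^2 ,
\end{equation}
and let $\delta_{n,p}=0$ otherwise. Since $\sum_jP_{jj}^2\le\tr\mb P$, we have $0\le\delta_{n,p}\le1$. These are the conventions of \citet{LPZ2026}. We need one more quantity,
\[
 \kappa_n=\E\sum_{j=1}^ny_j^4,\qquad\text{where }\mb y=\mb z_1/\|\mb z_1\|
\]
and $\mb y=\mb 0$ if $\mb z_1=\mb 0$. It does not depend on $p$.

We write $\xi\in\DAN$ if the sums of $n$ independent copies of $\xi$, suitably scaled, converge in law to $N(0,1)$. By L\'evy's classical criterion \citep[Section~XVII.5]{Feller1971}, this holds if and only if
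\begin{equation}\label{eq:levy}
 \frac{t\,\Prob(\xi^2>t)}{\E[\xi^2\mathbbm 1_{\{\xi^2\le t\}}]}\longrightarrow0\qquad(t\to\infty).
\end{equation}

\subsection{The symmetric case}

The theorem to be proved is the following.

\begin{theorem}[{\citealp[Theorem~2.1]{LPZ2026}}]\label{thm:main}
Let $\xi$ have a fixed nondegenerate symmetric law, and let $p=p(n)$ satisfy $\limsup_{n\to\infty}p/n<1$. Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\xi\in\DAN$;
\item[(ii)] $\E\delta_{n,p}\to0$;
\item[(iii)] $\varepsilon_{n,p}\to0$.
\end{itemize}
\end{theorem}

The equivalence of (i) and (ii) will follow from a finite-sample inequality, which is the main new step.

\begin{theorem}\label{thm:two-sided}
If $\xi$ is symmetric and has no atoms, then for all $1\le p<n$,
\begin{equation}\label{eq:two-sided}
 \frac mn\,\kappa_n-\frac1m\;\le\;\E\delta_{n,p}\;\le\;10\,\frac{n^2}{m^2}\,\kappa_n .
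\end{equation}
\end{theorem}

Together with Proposition~\ref{prop:comparison} below, this gives $\varepsilon_{n,p}\le C(n^2\kappa_n/m^2)^{1/14}$ for such laws. We have not tried to improve the exponent. The near-square complement to Theorem~\ref{thm:main} can also be proved one row at a time. It is not used elsewhere in the paper.

\begin{corollary}[{\citealp[Corollary~2.2]{LPZ2026}}]\label{cor:square}
If $\xi$ has a fixed nondegenerate symmetric law with finite variance, then $\varepsilon_{n,p}\to0$ for every sequence $1\le p<n$.
\end{corollary}

\subsection{Proof strategy}

\subsubsection{A geometric representation}

Put $\mb a=\mb X\mb 1/\sqrt n$, so that $n\mb S=\mb X\mb X^\top-\mb a\mb a^\top$. On $\mathcal G$ we have $R>0$ and $\mb a^\top(\mb X\mb X^\top)^{-1}\mb a=1-R/n$. The Sherman--Morrison formula then gives
\begin{equation}\label{eq:identity}
 T_n^2/n=\mb a^\top(n\mb S)^{-1}\mb a=n/R-1 .
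\end{equation}
Changing the signs of columns preserves the law of $\mb X$ and conjugates $\mb P$ by the same signs. Hence $R$ has the law of $\bs^\top\mb P\bs$. This representation goes back to \citet{EatonEfron1970}, and it is also the starting point of \citet{LPZ2026}.

\subsubsection{Deleting one row}

Let $Y$ be a bounded symmetric function of $\mb z_1,\ldots,\mb z_p$, and let $Y'$ be any bounded function of $\mb z_2,\ldots,\mb z_p$. Then
\begin{equation}\label{eq:jackknife}
 p\Var\big(\E[Y\mid\mb z_1]\big)\;\le\;\Var Y\;\le\;p\,\E(Y-Y')^2 .
\end{equation}
The left inequality is Bessel's inequality for the orthogonal projections $\E[Y\mid\mb z_i]-\E Y$ of $Y-\E Y$; see \citet{Hajek1968}. The right one follows from the inequality $\Var Y\le\sum_i\E\Var(Y\mid\mb z_k,\,k\ne i)$ of \citet{EfronStein1981}, since a conditional mean minimizes mean square error. Theorem~\ref{thm:two-sided} is obtained by taking $Y=P_{jj}$.

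Efron--Stein bounds over independent vectors are common in random matrix theory. For example, \citet{ElKarouiKoesters2011} apply them to resolvents, and \citet{LSSX2026} to a functional of a projection. Conditions for the concentration of projection diagonals were studied by \citet{AnatolyevYaskov2017}. We have not found the two-sided bound \eqref{eq:two-sided} in the literature.

\subsubsection{One reference variable for all dimensions}

We compare $(R-m)/\sqrt{2v}$ with
\begin{equation}\label{eq:W}
 W=\frac{p\,\chi_m^2-m\,\chi_p^2}{n\sqrt{2v}},
\end{equation}
where the two chi-square variables are independent. For every projection $\mb P$ of rank $m$, this is the law of $\mb g^\top(\mb P-\frac mn\mb I)\mb g/\sqrt{2v}$. So it is enough to replace $\bs$ by $\mb g$, and we never need to know the limit of $W$. Lindeberg replacement in quadratic forms is standard \citep{Rotar1979,MOO2010}, and weighted chi-square references that cover both bounded and growing rank are used, for instance, by \citet{Lim2026}.

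For the converse we use the variance identity behind the argument of \citet{LPZ2026}: the variance of $(R-m)/\sqrt{2v}$ falls short of one by $\E\delta_{n,p}$. Since only a loss of variance must be excluded, we need a fourth-moment bound for $W$ but none for $R$.

\section{Proofs of the symmetric cases}\label{sec:proofs}

We first state the auxiliary results, all of which are proved in Appendix~\ref{app:proofs}. The first one allows us to assume that there are no atoms. Its rank bound is Lemma~3.1 of \citet{LPZ2026} and rests on an observation of \citet{Odlyzko1988}.

\begin{lemma}\label{lem:atoms}
Let $q=\sup_x\Prob(\xi=x)<1$. Then $\eta_n\le q^m/(1-q)$. Moreover, for each $n$ and $p$ there is a symmetric law without atoms for which each of $\kappa_n$, $\E\delta_{n,p}$ and $\varepsilon_{n,p}$ is within $\eta_n+1/n$ of its value for $\xi$.
\end{lemma}

The second is a form of a theorem of \citet{OBrien1980}.

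\begin{lemma}\label{lem:DAN}
For a fixed nondegenerate symmetric law, $\xi\in\DAN$ if and only if $\kappa_n\to0$.
\end{lemma}

The third is the replacement estimate. The proposition after it is its consequence for $T_n^2$.

\begin{lemma}\label{lem:sign}
Let $\mb P$ be a deterministic orthogonal projection on $\mathbb R^n$ of rank $m$, where $1\le m<n$, and let $\delta$ be the right-hand side of \eqref{eq:delta}. Then $Y=(\bs^\top\mb P\bs-m)/\sqrt{2v}$ satisfies
\[
 \E Y^2=1-\delta,\qquad d_K(Y,W)\le C(\delta+1/n)^{1/14}.
\]
Also $\E W^2=1$ and $\E W^4\le15$.
\end{lemma}

\begin{proposition}\label{prop:comparison}
If $\xi$ is symmetric and has no atoms, then for all $1\le p<n$,
\[
 \varepsilon_{n,p}\le C(\E\delta_{n,p}+1/n)^{1/14},\qquad
 \E\delta_{n,p}\le C(\varepsilon_{n,p}+n^{-1/14})^{1/2}.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:two-sided}}

By Lemma~\ref{lem:atoms} with $q=0$, the rows are linearly independent almost surely. Let $\mb J$ be the projection onto the orthogonal complement of $\mb z_2,\ldots,\mb z_p$, with $\mb J=\mb I$ if $p=1$. It is independent of $\mb z_1$ and has rank $m+1$, and
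\begin{equation}\label{eq:update}
 \mb P=\mb J-\mb u\mb u^\top,\qquad \mb u=\mb J\mb y/\|\mb J\mb y\| .
\end{equation}
Put $\rho=(m+1)/n$. The law of $\mb X$ is invariant under permutations and sign changes of the columns. Thus the means of $\mb P$ and $\mb J$ are multiples of the identity, and their traces give
\begin{equation}\label{eq:means}
 \E\mb P=\frac mn\mb I,\qquad \E\mb J=\rho\,\mb I,\qquad \E u_j^2=\frac1n,\qquad
 v\,\E\delta_{n,p}=\sum_{j=1}^n\Var P_{jj}.
\end{equation}

\subsubsection{The upper bound: sufficiency of DAN}

We need a standard second moment of a self-normalized quadratic form; compare \citet{DongHeinyYao2026}. Let $a=\E y_1^4=\kappa_n/n$ and $b=\E y_1^2y_2^2$. Since $b\le a$ and $na+n(n-1)b=1$, we have $b\le n^{-2}\le a$. For a deterministic symmetric matrix $\mb A$, sign symmetry and exchangeability give $\E\,\mb y^\top\mb A\mb y=\tr\mb A/n$ and
\begin{equation}\label{eq:quadratic}
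 \E(\mb y^\top\mb A\mb y)^2
 =b(\tr\mb A)^2+(a-b)\sum_jA_{jj}^2+2b\sum_{j\ne k}A_{jk}^2
 \le\Big(\frac{\tr\mb A}n\Big)^2+2a\tr\mb A^2 .
\end{equation}
Let $\mb w=\mb J\mb y$. Conditionally on $\mb J$, apply \eqref{eq:quadratic} to $\mb A=\mb J$ and to $\mb A=\mb J\mb e_j\mb e_j^\top\mb J$. This gives
\[
 \E\big(\|\mb w\|^2-\rho\big)^2\le2\rho\kappa_n,\qquad
 \E\sum_jw_j^4\le3a\,\E\sum_jJ_{jj}^2\le3\rho\kappa_n .
\]
Now $\rho u_j^2=w_j^2+(\rho-\|\mb w\|^2)u_j^2$ and $\sum_ju_j^4\le1$. Therefore
\[
 \rho^2\,\E\sum_ju_j^4\le2\,\E\sum_jw_j^4+2\,\E\big(\|\mb w\|^2-\rho\big)^2\le10\rho\kappa_n .
\]
By \eqref{eq:update}, \eqref{eq:means} and the right half of \eqref{eq:jackknife} with $Y=P_{jj}$ and $Y'=J_{jj}$,
\[
 \E\delta_{n,p}\le\frac pv\,\E\sum_ju_j^4\le\frac nm\cdot\frac{10\kappa_n}\rho\le10\,\frac{n^2}{m^2}\,\kappa_n .
\]

\subsubsection{The lower bound: necessity of DAN}

Since $\mb P\mb y=\mb 0$ and the range of $\mb P$ is contained in that of $\mb J$,
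\[
 P_{jj}=\|\mb P(\mb e_j-y_j\mb y)\|^2\le\|\mb J(\mb e_j-y_j\mb y)\|^2 .
\]
Average over $\mb z_2,\ldots,\mb z_p$. As $\E\mb J=\rho\,\mb I$ and $\|\mb e_j-y_j\mb y\|^2=1-y_j^2$, we obtain
\[
 \rho-\E[P_{jj}\mid\mb z_1]\ge\rho\,y_j^2 .
\]
The left side has mean $1/n$, so its variance is at least $\rho^2\,\E y_j^4-n^{-2}$. The left half of \eqref{eq:jackknife} and \eqref{eq:means} now yield
\[
 \E\delta_{n,p}\ge\frac pv\Big(\rho^2\kappa_n-\frac1n\Big)\ge\frac mn\,\kappa_n-\frac1m .
\]
This proves Theorem~\ref{thm:two-sided}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

The ratio $m/n$ is bounded away from zero, so $\eta_n\to0$ by Lemma~\ref{lem:atoms}. For each $n$, replace the entry law by the law without atoms given by that lemma. This changes $\kappa_n$, $\E\delta_{n,p}$ and $\varepsilon_{n,p}$ by $o(1)$. The constants in Theorem~\ref{thm:two-sided} and Proposition~\ref{prop:comparison} do not depend on the law, so these two results give
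\[
 \kappa_n\to0\quad\Longleftrightarrow\quad\E\delta_{n,p}\to0\quad\Longleftrightarrow\quad\varepsilon_{n,p}\to0
\]
for the new laws, and hence for $\xi$. By Lemma~\ref{lem:DAN}, the first condition is $\xi\in\DAN$.\qed

\subsection{Proof of Corollary~\ref{cor:square}}

By Theorem~\ref{thm:main} and passage to subsequences, we may assume that $p/n\to1$. By Lemma~\ref{lem:atoms} and Proposition~\ref{prop:comparison}, it suffices to prove that $\E\delta_{n,p}\to0$ and $\eta_n\to0$. Normalize so that $\E\xi^2=1$. Let $\mb P_i$ be the projection onto the orthogonal complement of the first $i$ rows, and set
\[
 k=\max(m,\lceil\log n\rceil)=o(n),\qquad M_n=\max_j(\mb P_{n-k})_{jj}.
\]
We first show that $\E M_n\to0$.

For a unit vector $\mb a$ and a row $\mb z$, Jensen's and H\"older's inequalities give $\E|\mb a^\top\mb z|\ge\E|\xi|\,\E|\mb a^\top\bs|\ge\E|\xi|/\sqrt3$. By the Paley--Zygmund inequality, there is thus $\theta\in(0,1)$, depending only on the law, with $\Prob((\mb a^\top\mb z)^2\ge\theta)\ge2\theta$.

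Condition on the first $i<n-k$ rows. Suppose that $\mb P_i$ has rank $r=n-i$ and that $(\mb P_i)_{jj}>0$. With $\mb a=\mb P_i\mb e_j/\|\mb P_i\mb e_j\|$ and $\mb z=\mb z_{i+1}$, we have
\[
 (\mb P_{i+1})_{jj}=(\mb P_i)_{jj}\Big(1-\frac{(\mb a^\top\mb z)^2}{\mb z^\top\mb P_i\mb z}\Big),
\]
where $0/0=0$. Markov's inequality gives $\Prob(\mb z^\top\mb P_i\mb z>r/\theta)\le\theta$. So the last factor, which lies in $[0,1]$, is at most $1-\theta^2/r$ with probability at least $\theta$. Its $k$th moment is therefore at most $1-\theta(1-e^{-\theta^2k/r})\le e^{-ck/r}$, where $c=\theta^3/2$.

Let $E$ be the event that the first $n-k$ rows are linearly independent, and let $H_n=\sum_{r=k+1}^n1/r$, which tends to infinity. Iterating the last bound gives $\E[(\mb P_{n-k})_{jj}^k\mathbbm 1_E]\le e^{-ckH_n}$ for every $j$. Summing over $j$, taking $k$th roots and using Lemma~\ref{lem:atoms}, we get
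\[
 \E M_n\le n^{1/k}e^{-cH_n}+\Prob(E^c)\le e^{1-cH_n}+q^k/(1-q)\longrightarrow0 .
\]
Since $P_{jj}\le M_n$, we have $\delta_{n,p}\le mM_n/v=nM_n/p$. Hence $\E\delta_{n,p}\to0$.

For $\eta_n$ we argue as \citet{LPZ2026} do. Let $\omega(t)$ be the supremum of $\Prob(\mb a^\top\mb z=0)$ over all dimensions and all unit vectors $\mb a$ with $\max_ja_j^2\le t$. The Lindeberg central limit theorem gives $\omega(t)\to0$ as $t\to0$, so $\beta_n:=\E\omega(M_n)\to0$. Let $\pi_i$ be the probability that $\mb z_i$ lies in the span of $\mb 1,\mb z_1,\ldots,\mb z_{i-1}$. By \eqref{eq:subspace} below, $\pi_i\le q^{n-i}$. If $n-k<i\le p$, any unit vector $\mb a$ orthogonal to this span satisfies $\mb a=\mb P_{n-k}\mb a$. Then $\max_ja_j^2\le M_n$, and so $\pi_i\le\beta_n$. By dominated convergence,
\[
 \eta_n\le\sum_{i=1}^p\pi_i\le\sum_{r\ge k}q^r+\sum_{r\ge1}\min(q^r,\beta_n)\longrightarrow0 ,
\]
which completes the proof.\qed

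\appendix

\section{Auxiliary proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:atoms}}

On a subspace of $\mathbb R^n$ of dimension $d$, some $d$ coordinates determine the others. Conditioning on these coordinates shows that a row lies in the subspace with probability at most $q^{n-d}$. Hence
\begin{equation}\label{eq:subspace}
 \Prob\big(\mb z_i\in\operatorname{span}\{\mb 1,\mb z_1,\ldots,\mb z_{i-1}\}\big)\le q^{n-i},
\end{equation}
and summing over $i\le p$ gives the bound on $\eta_n$.

Now fix $n$ and $p$, and replace $\mb X$ by $\mb X+s\mb N$, where $s>0$ and $\mb N$ is an independent standard Gaussian matrix. The new entries are i.i.d., symmetric and without atoms. The matrices satisfying $\mathcal G$ form an open set on which $\sum_jy_j^4$, $\delta_{n,p}$ and $T_n^2$ are continuous. So on $\mathcal G$, these three variables converge to their original values as $s\to0$. The first two lie in $[0,1]$, so their means change by at most $\eta_n+o(1)$. For the third, any variables $U,U',F$ and any $h>0$ satisfy
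\[
 |d_K(U,F)-d_K(U',F)|\le\Prob(|U-U'|>h)+\sup_x\Prob(x<F\le x+h).
\]
Take $F=F_{p,m}$, whose distribution function is uniformly continuous, and let $s\to0$ and then $h\to0$. This shows that $\varepsilon_{n,p}$ also changes by at most $\eta_n+o(1)$. It remains to choose $s$ small.\qed

\subsection{Proof of Lemma~\ref{lem:DAN}}

Write $\mb z_1=(\xi_1,\ldots,\xi_n)^\top$, and put $\psi(t)=\Prob(\xi^2>t)$ and $\phi(t)=\E\min(\xi^2/t,1)$. The function $\phi$ is positive and continuous and decreases to zero. Condition \eqref{eq:levy} is equivalent to $\psi(t)/\phi(t)\to0$.

Suppose that $\psi/\phi\to0$, and fix $K>0$. For large $n$, choose $t_n\to\infty$ with $n\phi(t_n)=K$. Then $n\psi(t_n)\to0$. The sum $\sum_j\min(\xi_j^2/t_n,1)$ has mean $K$ and variance at most $K$. By Chebyshev's inequality, outside an event of probability $4/K+o(1)$ we have $\max_j\xi_j^2\le t_n$ and $\sum_j\xi_j^2\ge Kt_n/2$. In that case $\sum_jy_j^4\le\max_jy_j^2\le2/K$. Thus $\limsup\kappa_n\le6/K$ for every $K$.

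For the converse we use the event, also used by \citet{LPZ2026}, that one entry dominates its row. Given $t$, let $n=\lceil1/(2\phi(t))\rceil$. Markov's inequality, applied to $\sum_{j\ge2}\min(\xi_j^2/t,1)$, gives $\Prob(\sum_{j\ge2}\xi_j^2\ge t)\le(n-1)\phi(t)\le1/2$. Hence $\Prob(y_1^2\ge1/2)\ge\psi(t)/2$, and
\[
 \kappa_n=n\,\E y_1^4\ge\frac{n\psi(t)}8\ge\frac{\psi(t)}{16\,\phi(t)} .
\]
Since $n\to\infty$ as $t\to\infty$, the condition $\kappa_n\to0$ implies $\psi/\phi\to0$.\qed

\subsection{Proof of Lemma~\ref{lem:sign}}

Let $\mb A=(\mb P-\frac mn\mb I)/\sqrt{2v}$ and $\mb D=\mb A-\diag\mb A$. Then
\[
 \tr\mb A=0,\qquad \tr\mb A^2=\tfrac12,\qquad \sum_jA_{jj}^2=\tfrac\delta2,\qquad Y=\bs^\top\mb D\bs .
\]
In particular, $\E Y^2=2\tr\mb D^2=1-\delta$. We may take $W=\mb g^\top\mb A\mb g$. It has the law of $\sum_i\lambda_i(g_i^2-1)$, where the $\lambda_i$ are the eigenvalues of $\mb A$. Since $\E(g_1^2-1)^4=60$, we get $\E W^2=1$ and $\E W^4\le60(\sum_i\lambda_i^2)^2=15$.

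Put $\Delta=\delta+1/n$ and $d_j^2=\sum_kD_{jk}^2$. The map $x\mapsto x(1-x)$ is $1$-Lipschitz on $[0,1]$, so
\[
 2v\,d_j^2=P_{jj}(1-P_{jj})\le v/n+|P_{jj}-m/n| .
\]
Squaring and summing gives $\sum_jd_j^4\le1/(2n)+\delta/(2v)\le\Delta$. As $\sum_jd_j^2\le1/2$, the Cauchy--Schwarz inequality yields $\sum_jd_j^3\le\sqrt\Delta$.

Replace the coordinates of $\bs$ in $\bs^\top\mb D\bs$ by those of $\mb g$, one at a time. At step $j$ the form changes from $U_j+2\sigma_jV_j$ to $U_j+2g_jV_j$, where $(U_j,V_j)$ is independent of $(\sigma_j,g_j)$. Here $V_j$ is a linear combination of independent signs and Gaussians with coefficients $D_{jk}$, so $\E V_j^4\le3d_j^4$ and $\E|V_j|^3\le Cd_j^3$. The first two moments of $\sigma_j$ and $g_j$ agree. For a smooth bounded function $f$, Taylor's formula therefore bounds the change in the mean of $f$ at this step by $C\|f'''\|_\infty d_j^3$. Moreover, $W-\mb g^\top\mb D\mb g=\sum_jA_{jj}(g_j^2-1)$ has second moment $\delta$. Altogether,
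\begin{equation}\label{eq:smooth}
 |\E f(Y)-\E f(W)|\le C\big(\|f'\|_\infty+\|f'''\|_\infty\big)\sqrt\Delta .
\end{equation}

Next, $W$ falls in any interval of length $h\le1$ with probability at most $C\sqrt h$. To see this, let $k=\min(m,p)$. One term in \eqref{eq:W} is a $\chi_k^2$ variable with a coefficient of modulus $\sqrt{(n-k)/(2kn)}\ge1/(2\sqrt k)$. Given the other term, this variable must fall in an interval of length at most $2h\sqrt k$. Its density is at most $x^{-1/2}$ if $k=1$. If $k\ge2$, the density is largest at $k-2$, where it is at most $C/\sqrt k$ by Stirling's formula. The claim follows in both cases.

Finally, apply \eqref{eq:smooth} to functions $f$ with $\mathbbm 1_{(-\infty,x]}\le f\le\mathbbm 1_{(-\infty,x+h]}$ and $\|f'\|_\infty+\|f'''\|_\infty\le Ch^{-3}$. We obtain $d_K(Y,W)\le C(h^{-3}\sqrt\Delta+\sqrt h)$ for $0<h\le1$. If $\Delta\le1$, take $h=\Delta^{1/7}$; otherwise the stated bound is trivial.\qed

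\subsection{Proof of Proposition~\ref{prop:comparison}}

Let $Z=(R-m)/\sqrt{2v}$. Since $R$ has the law of $\bs^\top\mb P\bs$, we may apply Lemma~\ref{lem:sign} conditionally on $\mb P$. With Jensen's inequality, this gives
\begin{equation}\label{eq:Z}
 \E Z^2=1-\E\delta_{n,p},\qquad d_K(Z,W)\le C(\E\delta_{n,p}+1/n)^{1/14}.
\end{equation}
Mark the Gaussian case by a superscript $\mathrm G$. By rotation invariance, $R^{\mathrm G}/n$ and $P^{\mathrm G}_{jj}$ both have the beta law of $\chi_m^2/(\chi_m^2+\chi_p^2)$. Its variance is $2v/(n(n+2))$, so $\E\delta^{\mathrm G}_{n,p}=2/(n+2)$. Thus \eqref{eq:Z} gives $d_K(Z^{\mathrm G},W)\le Cn^{-1/14}$.

By \eqref{eq:identity}, $mT_n^2/(np)$ is almost surely a fixed strictly monotone function of $Z$, and the same function of $Z^{\mathrm G}$ has the law $F_{p,m}$. Hence $\varepsilon_{n,p}=d_K(Z,Z^{\mathrm G})$, and
\[
 |\varepsilon_{n,p}-d_K(Z,W)|\le Cn^{-1/14}.
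\]
The first assertion now follows from \eqref{eq:Z}. The second follows from
\begin{align*}
 \E\delta_{n,p}=\E W^2-\E Z^2
 &=\int_0^\infty\big(\Prob(W^2>t)-\Prob(Z^2>t)\big)\,\mathrm dt\\
 &\le\int_0^\infty\min\big(2d_K(Z,W),\,15t^{-2}\big)\,\mathrm dt
 =2\sqrt{30\,d_K(Z,W)} .
\end{align*}
This completes the proof.\qed

\end{document}
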